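\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\setenumerate{noitemsep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\agr}{\operatorname{agr}}
\newcommand{\ctr}{\operatorname{ctr}}
\newcommand{\poly}{\operatorname{poly}}

\title{\textbf{Explicit trajectory codes for all state spaces\\ of polynomial growth}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A device walks on a graph of states. At each time step it transmits one symbol,
which may depend only on its present state and on the time. A \emph{trajectory
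code} is a rule for choosing these symbols under which two walks that split
produce different symbols for most of the time they stay apart. Ostrovsky, Rabani
and Schulman (FOCS~05) proved that every bounded-degree graph has a trajectory code
over a constant alphabet, and gave an efficient construction for grids.

We determine, up to polynomials, the cost of computing such codes on general
graphs given by their neighbor function. Suppose states have $n$-bit names and balls of
radius $r$ have at most $f(r)$ states. We construct a trajectory code of distance
$1-\eps$, over a constant alphabet, that is encoded and decoded deterministically in
time $\poly(n,f(\poly(n)))$ per step. In particular, every graph of polynomial growth
has an explicit trajectory code. Conversely, $f(\Omega(n))/(2n)$ neighbor queries per
symbol are necessary, even with shared randomness. Polynomial growth is therefore
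exactly the growth condition under which an efficient general construction exists.
\end{abstract}

\section{Introduction}

In remote state estimation, a base station follows the state of a device over a
noisy channel, and needs a good estimate at every moment. Block codes are unsuitable
here because of their delay. The basic tool for coding without delay is the tree code
of Schulman~\cite{Sch96}, and tree codes and their probabilistic relatives underlie
the theory of control over noisy channels~\cite{SM06,SH16}. For three decades the best
explicit tree codes had a growing alphabet or a vanishing distance
(e.g.,~\cite{EKS94,CHS18}). Very recently, Dittmer and Ostrovsky~\cite{DO26} and
Wang~\cite{Wan26} gave explicit constructions with both parameters constant.

A tree code encodes the whole history of the device, whereas the base station only
wants its present state. Ostrovsky, Rabani and Schulman~\cite{ORS09} therefore
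introduced \emph{trajectory codes}, whose encoder sees nothing but the present state
and a clock. Tree codes are the special case in which the state is the history.
Related labelings of layered graphs are used in interactive coding by Gupta and
Zhang~\cite{GZ23}. Using the Lov\'asz Local Lemma, \cite{ORS09} showed that every
bounded-degree state graph has a trajectory code with constant distance and alphabet.
Their motivation was state spaces of polynomial growth, and their efficient
construction treats the main example, the finite-dimensional grid, by tiling it with
small codes.

This leaves open which other state graphs have efficient trajectory codes. A general
graph has neither coordinates nor a tiling. A graph of polynomial growth does embed in a
grid with diagonals~\cite{KL07}, but that embedding is obtained by a global probabilistic
argument, and an encoder would have to evaluate it one vertex at a time. The new
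explicit tree codes do not answer the question either, since they compute checksums of
a history that is no longer available. In this work we answer the question in terms of
the growth of the graph.

\subsection{Modeling the state space}

The states are the vertices of an undirected graph $G$ of maximum degree at most
$\Delta$. In one time step the device stays where it is or crosses an edge. (A code for
an undirected graph also serves every directed graph obtained by orienting its edges.)
The number of states may be exponential in the length of their descriptions, so the
graph cannot be written down. We assume only that legal moves can be listed.

\begin{definition}[State Graph]
A \emph{state graph with $n$-bit names} is a graph $G$ whose vertex set $V$ is a subset
of $\{0,1\}^n$. An algorithm is given $n$ and accesses $G$ by \emph{queries}. The answer
to a query $v$ is the list of neighbors of $v$, or $\bot$ if $v\notin V$.
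\end{definition}

We write $B(v,r)$ for the ball of radius $r$ around $v$, and call
$f_G(r)=\max_v|B(v,r)|$ the \emph{growth} of $G$. A class of graphs has
\emph{polynomial growth} if one polynomial bounds $f_G$ for all its members. A code is
\emph{explicit} if the symbol of state $v$ at time $t$ is computed deterministically in
time $\poly(n,\log t)$, with no preprocessing.

\subsection{Our Results and Techniques}

\textbf{An explicit construction.} Our main result is a single algorithm for all
bounded-degree graphs. Its running time is governed by the growth.

\begin{theorem}[Informal]\label{thm:intro-main}
For all $\Delta\ge2$ and $\eps>0$, every state graph $G$ with $n$-bit names and maximum
degree at most $\Delta$ has a trajectory code of distance $1-\eps$, over an alphabet of size
$\Delta^{O(1/\eps)}$, whose symbols are computed deterministically in time
$\poly\bigl(n,\log t,f_G(O(n^9))\bigr)$.
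\end{theorem}

Thus every class of polynomial growth has explicit trajectory codes, with an alphabet
that does not depend on the growth exponent. For an arbitrary bounded-degree graph
on the vertex set $\{1,\dots,N\}$ the time is $\poly(N,\log t)$. In
Appendix~\ref{app:infinite} we extend the construction to infinite graphs of polynomial
growth, with time $\poly(\log t)$ per symbol.

The code has one part for trajectories that are close to each other and one for
trajectories that are far apart. The first part (Section~\ref{sec:short}) replaces the
Local Lemma by an induction on time. The distance property is too weak to be an
inductive hypothesis, so we maintain for each pair of states a potential: a weighted
count of the pairs of histories leading to them, in which every agreement is penalized
exponentially. Strengthening an induction on depth by such a potential is a technique
used by Braverman, Gelles, Mao and Ostrovsky~\cite{BGMO17} in their existence proof for
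edit-distance tree codes. Our observation is that, if the invariant bounds the
\emph{sum} of the potentials at each state, then one step of the induction is a
weighted defective coloring problem. That problem has fast deterministic local
algorithms~\cite{BE09,Kuh09,KS18}.

The second part (Section~\ref{sec:anchors}) gives each state a list of nearby
states, its \emph{anchors}, most of which do not change when the device makes a
moderate number of moves. The device spells out block encodings of the names of its
anchors. Two distant trajectories have different anchors, and so they disagree most of
the time. The anchors are obtained from a weighted form of the clustering algorithm of
Rozho\v{n} and Ghaffari~\cite{RG20}, combined with multiplicative weights. Spreading
block codewords over time, and running staggered copies of a short code, are standard
in tree code constructions~\cite{EKS94,ORS09,CHS18}.
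\\
\\
\textbf{Decoding.} The anchors also tell the base station roughly where to search. As a
result it needs neither the initial state nor its own earlier estimates.

\begin{theorem}[Informal]\label{thm:intro-dec}
Suppose that in every suffix of the last $O(n^2)$ transmissions, less than a
$(1/2-\eps)$-fraction of the symbols is corrupted. Then the present state is recovered
from these transmissions alone, within the time bound of Theorem~\ref{thm:intro-main}.
\end{theorem}

\noindent\textbf{A matching obstruction.} Finally, in Appendix~\ref{app:lower} we show that
the dependence on the growth is unavoidable.

\begin{theorem}[Informal]\label{thm:intro-lower}
Let $f$ be the growth of any infinite connected graph of bounded degree. An algorithm
that computes trajectory codes with constant distance and alphabet on all bounded-degree
graphs of growth at most $8f$ must make $f(\Omega(n))/(2n)$ queries for some symbol. This
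holds even if the algorithm is randomized.
\end{theorem}

By Theorems~\ref{thm:intro-main} and~\ref{thm:intro-lower}, the bounded-degree graphs of
growth at most $8f$ admit a polynomial-time construction if and only if $f$ is bounded by a
polynomial. In particular, the existence theorem of~\cite{ORS09} has no efficient version
that works for all bounded-degree graphs in this model. The lower bound concerns algorithms
that treat names as arbitrary strings. It does not rule out explicit codes for a particular
graph of exponential growth whose names carry information, as they do in a tree code. We
have not tried to close the gap between the radii $\Omega(n)$ and $O(n^9)$.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$, and $[q]=\{1,\dots,q\}$. We write $\dist$ for the graph distance
and $N[v]=B(v,1)$. In Sections~\ref{sec:prelim}--\ref{sec:code} we fix $\Delta\ge2$ and
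$0<\eps<1/2$, and set
\[
\eta=1/\lceil 8/\eps\rceil ,
\]
so that $8\eta\le\eps$ and $1/\eta$ is an integer. Implied constants and polynomials may depend
on $\Delta$ and $\eps$, except in bounds on alphabet sizes. Throughout these sections $G$ is
a state graph with $n$-bit names and maximum degree at most $\Delta$.

\begin{definition}[Trajectories and Forks]
For integers $0\le a\le b$, a \emph{trajectory on $[a,b]$} is a sequence of vertices
$\gamma(a),\dots,\gamma(b)$ with $\gamma(t)\in N[\gamma(t-1)]$ for $a<t\le b$. Two
trajectories $\gamma,\gamma'$ on $[a,b]$ are \emph{separated} if $\gamma(t)\ne\gamma'(t)$
for all $a<t\le b$. They form a \emph{fork} if, in addition, $\gamma(a)=\gamma'(a)$.
\end{definition}

\begin{definition}[Trajectory Code~\cite{ORS09}]
For a map $\chi:V\times\{1,2,\dots\}\to\Sigma$ and trajectories $\gamma,\gamma'$ on $[a,b]$, let
\[
\agr_\chi(\gamma,\gamma')=\bigl|\{t:\ a<t\le b,\ \chi(\gamma(t),t)=\chi(\gamma'(t),t)\}\bigr| .
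\]
The map $\chi$ is a \emph{trajectory code of distance $\delta$} if
$\agr_\chi(\gamma,\gamma')\le(1-\delta)(b-a)$ for every fork on every interval $[a,b]$.
\end{definition}

It is convenient to describe our algorithms as if all vertices computed in parallel.

\begin{definition}[Local Procedure]
In a \emph{local procedure of range $\rho$}, every vertex holds a record, initially its name. In
each round, every vertex $v$ replaces its record by a deterministic function of the graph
induced on $B(v,\rho)$ and of the records held there. We require that this function be
computable in polynomial time, and that the record of $v$ always have length
$\poly(n,|B(v,\rho)|)$.
\end{definition}

\begin{fact}\label{fact:local}
The record of $v$ after $r$ rounds of a local procedure of range $\rho$ can be computed in time
$\poly(n,r,|B(v,r\rho)|)$.
\end{fact}
\begin{proof}
Explore $B(v,r\rho)$ by breadth-first search. For $i=1,\dots,r$, execute round $i$ at the vertices of
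$B(v,(r-i)\rho)$.
\end{proof}

We also need a block code. It is obtained by concatenating a Reed--Solomon code with a
greedily constructed inner code, and using generalized minimum distance decoding.

\begin{fact}[Forney~\cite{For66}]\label{fact:ecc}
There is an alphabet $\Gamma$ of size $(1/\eta)^{O(1)}$, and for every $n$ a code
$E:\{0,1\}^n\to\Gamma^{\ell}$ with $\ell=O(n)$, such that the encodings of distinct messages agree in
at most $\eta\ell$ positions. Encoding, and decoding from fewer than $(1-\eta)\ell/2$ errors,
take deterministic time $\poly(n)$.
\end{fact}

\section{Short-range trajectory codes}\label{sec:short}

In this section we construct a code for a bounded time interval. It handles forks, and also
separated pairs that start close to each other.

\begin{definition}[Short-range Code]
A map $\psi$ defined on $V\times[T]$ is a \emph{$(D,T)$-short-range code} if all separated
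trajectories $\gamma,\gamma'$ on an interval $[a,b]\subseteq[0,T]$ satisfy
\[
\agr_\psi(\gamma,\gamma')\le
\begin{cases}
\eta\,(b-a) & \text{if }\gamma(a)=\gamma'(a),\\
\eta\,(b-a+n) & \text{if }\dist(\gamma(a),\gamma'(a))\le D.
\end{cases}
\]
\end{definition}

\begin{theorem}\label{thm:short}
For all positive integers $D,T\le\poly(n)$ there is a $(D,T)$-short-range code over an alphabet of size
$\Delta^{O(1/\eta)}$ that is computed by a local procedure with $O(Tn^2)$ rounds and range $O(D+T)$.
\end{theorem}

Each time step uses the following form of weighted defective coloring, which is essentially a
result of Kawarabayashi and Schwartzman~\cite{KS18}. A short proof is included in
Appendix~\ref{app:color}.

\begin{lemma}\label{lem:color}
Fix an integer $q\ge2$. Suppose every vertex $v$ holds rational weights $w(v,v')\ge0$, of
$\poly(n)$ bits each, that vanish unless $0<\dist(v,v')\le\rho$. A local procedure with $O(n^2)$ rounds
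and range $\rho$ computes a coloring $c:V\to[q]^2$ such that, for every $v$,
\[
\sum_{v':\,c(v')=c(v)}w(v,v')\ \le\ \frac2q\sum_{v'}w(v,v').
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Set $\beta=6(\Delta+1)^2$, $\lambda=\beta^{1/\eta}$ and $q=2\lambda$. The alphabet is $[q]^2$. Give each
possible starting pair the weight
\[
\sigma(u,u')=
\begin{cases}
1 & \text{if }u=u',\\
2^{-n} & \text{if }0<\dist(u,u')\le D,\\
0 & \text{otherwise.}
\end{cases}
\]
Since $|V|\le2^n$, we have $\sum_{u'}\sigma(u,u')\le2$ for every $u$.

We define the labels $\psi(\cdot,t)$ together with potentials $\Phi_t:V\times V\to\mathbb{Q}_{\ge0}$. Let
$\Phi_0=0$. For $t=1,\dots,T$ do the following.
\begin{enumerate}
\item Put $w_t(v,v)=0$, and for $v\ne v'$ put
\[
w_t(v,v')=\sum_{u\in N[v]}\ \sum_{u'\in N[v']}\bigl(\sigma(u,u')+\Phi_{t-1}(u,u')\bigr).
\]
\item Let $\psi(\cdot,t)$ be the coloring that Lemma~\ref{lem:color} gives for the weights $w_t$.
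\item Put
\[
\Phi_t(v,v')=\frac{w_t(v,v')}{\beta}\cdot
\begin{cases}
\lambda & \text{if }\psi(v,t)=\psi(v',t),\\
1 & \text{otherwise.}
\end{cases}
\]
\end{enumerate}

\begin{claim}\label{clm:row}
For all $0\le t\le T$ and all $v$, we have $\sum_{v'}\Phi_t(v,v')\le1$.
\end{claim}

\noindent\textbf{Base case ($t=0$):} The sum is zero.

\smallskip
\noindent\textbf{Inductive step:} There are at most $\Delta+1$ vertices $u\in N[v]$, and each $u'$ lies in $N[v']$
for at most $\Delta+1$ vertices $v'$. The inductive hypothesis therefore gives
\[
\sum_{v'}w_t(v,v')\le(\Delta+1)^2\,(2+1)=\beta/2 .
\]
By Lemma~\ref{lem:color}, at most a $(2/q)$-fraction of this weight is multiplied by $\lambda$ in step~3. Hence
\[
\sum_{v'}\Phi_t(v,v')\le\frac12\Bigl(1+\frac{2\lambda}{q}\Bigr)=1,
\]
which proves the claim.

\smallskip
Now let $\gamma,\gamma'$ be separated on $[a,b]\subseteq[0,T]$, where $a<b$, and let
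$g=\agr_\psi(\gamma,\gamma')$. For $a<t\le b$, the pair $(\gamma(t-1),\gamma'(t-1))$ is one of the terms
in the sum defining $w_t(\gamma(t),\gamma'(t))$. Keep only this term, using its $\sigma$ part when
$t=a+1$ and its $\Phi_{t-1}$ part afterwards. With Claim~\ref{clm:row} we obtain
\[
1\ \ge\ \Phi_b(\gamma(b),\gamma'(b))\ \ge\ \sigma(\gamma(a),\gamma'(a))\,\beta^{-(b-a)}\lambda^{g}
\ =\ \sigma(\gamma(a),\gamma'(a))\,\beta^{\,g/\eta-(b-a)} .
\]
If $\gamma(a)=\gamma'(a)$, this says that $g\le\eta(b-a)$. If $0<\dist(\gamma(a),\gamma'(a))\le D$, it says
that $g\le\eta(b-a+n/\log\beta)\le\eta(b-a+n)$.

It remains to check locality. By induction, $w_t(v,v')$ and $\Phi_t(v,v')$ vanish unless
$\dist(v,v')\le D+2t$. They are bounded integer multiples of $2^{-n}\beta^{-t}$, so they have $\poly(n)$ bits.
Vertex $v$ stores its labels and the nonzero values of $w_t(v,\cdot)$ and $\Phi_t(v,\cdot)$. With range $D+2T+1$,
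steps~1 and~3 take one round each and step~2 takes $O(n^2)$ rounds.
\end{proof}

\section{Anchors}\label{sec:anchors}

In a connected graph, no nonconstant function of the state can be constant on every small ball. We
therefore use many functions, and ask that each ball be cut by few of them.

\begin{definition}[Anchor System]
An \emph{$(L,R)$-anchor system} is a list of maps $\alpha_0,\dots,\alpha_{m-1}:V\to V$ with the following
properties.
\begin{enumerate}
\item For all $v$ and $j$, $\dist(v,\alpha_j(v))\le R$.
\item For every $v$, the map $\alpha_j$ is constant on $B(v,L)$ for all but at most $3\eta m$ indices $j$.
\end{enumerate}
An index $j$ for which $\alpha_j$ is constant on $B(v,L)$ is called \emph{stable at $v$}.
\end{definition}

\begin{theorem}\label{thm:anchors}
For every positive integer $L\le\poly(n)$ there is an $(L,R)$-anchor system with $m=n/\eta$ maps and $R=O(Ln^3)$
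that is computed by a local procedure with $O(n^4)$ rounds and range $O(Ln^3)$.
\end{theorem}

Each map comes from one clustering of the graph. The next lemma is the algorithm
of~\cite{RG20} with vertex weights added. Its proof appears in Appendix~\ref{app:cluster}.

\begin{lemma}\label{lem:cluster}
Let $m=n/\eta$, and suppose every vertex $v$ holds an integer weight $1\le\omega(v)\le2^m$. A local
procedure with $O(n^3)$ rounds and range $O(Ln^3)$ computes a set $A\subseteq V$, and a center
$\ctr(v)\in V$ for each $v\in A$, such that
\begin{enumerate}
\item $\omega(V\setminus A)\le\eta\,\omega(V)$;
\item if $u,v\in A$ and $\dist(u,v)\le2L$, then $\ctr(u)=\ctr(v)$;
\item $\dist(v,\ctr(v))=O(Ln^3)$ for all $v\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:anchors}]
Start with $\omega_0(v)=1$ for all $v$. For $j=0,\dots,m-1$, apply Lemma~\ref{lem:cluster} to $\omega_j$,
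obtaining $A_j$ and $\ctr_j$. Then let $\omega_{j+1}$ be obtained from $\omega_j$ by doubling the weight of
each vertex outside $A_j$. All weights remain at most $2^m$.

If there is a vertex $u\in A_j$ within distance $L$ of $v$, put $\alpha_j(v)=\ctr_j(u)$. Two such vertices $u$
are within distance $2L$ of each other, so the choice does not matter. If there is none, put
$\alpha_j(v)=v$. The first property of an anchor system follows from part~3 of the lemma. Moreover, if
$v\in A_j$ then $\alpha_j$ equals $\ctr_j(v)$ on all of $B(v,L)$, so $j$ is stable at $v$.

Suppose that $v$ lies outside exactly $d$ of the sets $A_j$. By part~1 of the lemma,
\[
2^{d}=\omega_m(v)\le\omega_m(V)\le2^n(1+\eta)^m\le2^{\,n+2\eta m}=2^{\,3\eta m}.
\]
Thus $d\le3\eta m$, which is the second property. We applied the lemma $O(n)$ times, so the number of
rounds is $O(n^4)$.
\end{proof}

\section{A trajectory code with a constant alphabet size}\label{sec:code}

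We now combine the two ingredients. Let $E:\{0,1\}^n\to\Gamma^\ell$ be the code of Fact~\ref{fact:ecc}, with
its positions numbered from $0$. Set
\[
m=n/\eta,\qquad P=m\ell,\qquad S=P/\eta .
\]
Then $n\le P\le S=O(n^2)$. Let $\alpha_0,\dots,\alpha_{m-1}$ be the $(P,R)$-anchor system of
Theorem~\ref{thm:anchors}, where $R=O(n^5)$. Let $\psi$ be the $(2R,2S)$-short-range code of
Theorem~\ref{thm:short}.

The code is $\chi=(\varphi,\psi_0,\psi_1)$. Its first component cycles through the encodings of the anchors:
\[
\varphi(v,t)=E(\alpha_j(v))[i],\qquad\text{where } j=\lfloor t/\ell\rfloor\bmod m\ \text{ and }\ i=t\bmod\ell .
\]
During any $P$ consecutive times, each pair $(j,i)$ occurs exactly once. The other two components are
staggered repetitions of $\psi$. For every integer $h\ge-1$ and every $t\ge1$ with $hS<t\le(h+2)S$, put
\[
\psi_{h\bmod2}(v,t)=\psi(v,\,t-hS).
\]
An interval $[a,b]$ with $b-a\le S$ is contained in $[hS,(h+2)S]$ for $h=\lfloor a/S\rfloor$. Symbols of $\chi$
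agree only if all their components agree. Hence both guarantees of a short-range code, with $D=2R$, hold for $\chi$
on every interval of length at most $S$.

\begin{lemma}\label{lem:window}
If $\gamma,\gamma'$ are separated on $[a,a+P]$, then $\agr_\chi(\gamma,\gamma')\le7\eta P$.
\end{lemma}
\begin{proof}
If $\dist(\gamma(a),\gamma'(a))\le2R$, the short-range code gives
$\agr_\chi(\gamma,\gamma')\le\eta(P+n)\le2\eta P$.

Otherwise $\alpha_j(\gamma(a))\ne\alpha_j(\gamma'(a))$ for every $j$, since an anchor is within distance $R$ of its
vertex. The two trajectories stay in $B(\gamma(a),P)$ and $B(\gamma'(a),P)$. So if $j$ is stable at both
$\gamma(a)$ and $\gamma'(a)$, then at the $\ell$ times belonging to $j$ they read corresponding positions of two
fixed, distinct codewords of $E$. They agree at no more than $\eta\ell$ of these times. There are at most
$6\eta m$ other indices $j$. The total number of agreements is thus at most
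$m\cdot\eta\ell+6\eta m\cdot\ell=7\eta P$.
\end{proof}

This gives the formal version of Theorem~\ref{thm:intro-main}.

\begin{theorem}\label{thm:main}
The map $\chi$ is a trajectory code of distance $1-\eps$ over an alphabet of size $\Delta^{O(1/\eps)}$.
Furthermore, all separated trajectories on $[a,b]$ satisfy
\begin{equation}\label{eq:sep}
\agr_\chi(\gamma,\gamma')\le7\eta\,(b-a)+P .
\end{equation}
The symbol $\chi(v,t)$ is computed deterministically in time $\poly\bigl(n,\log t,|B(v,O(n^9))|\bigr)$.
\end{theorem}
\begin{proof}
Cut $[a,b]$ into intervals of length $P$ and a remainder of length less than $P$. Lemma~\ref{lem:window}
gives~\eqref{eq:sep}. Now consider a fork on $[a,b]$. If $b-a\le S$, the short-range code allows at most
$\eta(b-a)$ agreements. If $b-a>S$, then $P=\eta S<\eta(b-a)$, and~\eqref{eq:sep} allows at most
$8\eta(b-a)\le\eps(b-a)$.

The alphabet is the product of $\Gamma$ and two copies of the alphabet of $\psi$. The anchor system and the
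code $\psi$ are each computed in $O(n^4)$ rounds of range $O(n^5)$. Neither computation uses the output of the
other. The running time now follows from Facts~\ref{fact:local} and~\ref{fact:ecc}.
\end{proof}

\subsection{Decoding}

A decoder for the present state cannot tolerate a burst of recent errors. As is usual for tree
codes~\cite{Sch96,FGOS15}, we bound the noise in every suffix.

\begin{definition}[Consistent Trajectory]
Let $t\ge S$, and let $y_{t-S+1},\dots,y_t$ be received symbols. A trajectory $\gamma$ on $[t-S,t]$ is
\emph{consistent} with them if, for every $1\le i\le S$, fewer than $(1/2-\eps)i$ of the times
$\tau\in\{t-i+1,\dots,t\}$ have $y_\tau\ne\chi(\gamma(\tau),\tau)$.
\end{definition}

\begin{theorem}\label{thm:dec}
All consistent trajectories end at the same vertex. If one exists, this vertex is found
deterministically, from $t$ and $y_{t-S+1},\dots,y_t$, in time $\poly\bigl(n,\log t,f_G(O(n^9))\bigr)$.
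\end{theorem}
\begin{proof}
Suppose $\gamma,\gamma'$ are consistent and $\gamma(t)\ne\gamma'(t)$. Let $a$ be the last time at which they
coincide, or $a=t-S$ if there is no such time. On $[a,t]$ they form either a fork or a separated pair of
length $S$. By Theorem~\ref{thm:main}, in both cases their symbols differ at least $(1-\eps)(t-a)$ times. Each
such time is a mismatch with $y$ for one of the two trajectories. But consistency allows fewer than
$(1-2\eps)(t-a)$ mismatches in total, a contradiction.

Let $\gamma$ be consistent. The decoder first finds a small set containing $\gamma(t)$. For each $j$, it collects
the $\varphi$-components received at the $\ell$ times belonging to $j$ among the last $P$ times, orders them by
position, and runs the decoder of $E$. If $j$ is stable at $\gamma(t)$, the corresponding symbols of $\gamma$
spell $E(\alpha_j(\gamma(t)))$. At least $(1-3\eta)m$ indices are stable at $\gamma(t)$, so one of them has fewer than
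\[
\frac{(1/2-\eps)\,m\ell}{(1-3\eta)\,m}\le\frac{(1-\eta)\ell}{2}
\]
mismatches, where we used $\eps\ge8\eta$. For this $j$ the output is $\alpha_j(\gamma(t))$. Hence $\gamma(t)$ lies in
the union $U$ of the balls of radius $R$ around those of the $m$ outputs that are vertices.

It remains to test, for each $v\in U$, whether a consistent trajectory ends at $v$. Put $e_0(v)=0$ and
$e_0(u)=\infty$ for $u\ne v$. For $i=1,\dots,S$ put
\[
e_i(u)=\min_{u'\in N[u]}\Bigl(e_{i-1}(u')+\mathbf 1\bigl[\chi(u',t-i+1)\ne y_{t-i+1}\bigr]\Bigr),
\]
and replace this value by $\infty$ if it is at least $(1/2-\eps)i$. By induction, $e_i(u)$ is the least number of
mismatches of a trajectory from $u$ to $v$ on $[t-i,t]$ that obeys the first $i$ consistency conditions. So $v$
passes the test exactly when some $e_S(u)$ is finite. Only vertices of $B(v,S)$ have finite values, and
$|U|\le mf_G(R)$. Together with Theorem~\ref{thm:main}, this gives the stated running time.
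\end{proof}

\appendix

\section{Missing proof of Section~\ref{sec:short}}\label{app:color}

\begin{proof}[Proof of Lemma~\ref{lem:color}]
We use one round of the polynomial color reduction of Linial~\cite{Lin92} and Kuhn~\cite{Kuh09}, followed by
the two sweeps of Barenboim and Elkin~\cite{BE09}. Write $W(v)=\sum_{v'}w(v,v')$. All ties are broken in favor of the
smallest choice.

Let $p$ be the least prime that is at least $nq$, so $p=O(n)$. Read the name of $v$ as the coefficient vector of a
polynomial $g_v$ of degree less than $n$ over $\mathbb F_p$. Two distinct such polynomials agree at fewer than $n$
points. By averaging, $v$ can choose $x_v\in\mathbb F_p$ such that the vertices $v'$ with $g_{v'}(x_v)=g_v(x_v)$ have
total weight $w(v,\cdot)$ at most $W(v)/q$. Call $(x_v,g_v(x_v))$ the \emph{class} of $v$, and order the $p^2$
classes lexicographically. The vertices in the class of $v$ have total weight at most $W(v)/q$.

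Go through the classes in increasing order, one per round. When its turn comes, $v$ chooses $c_1(v)\in[q]$ so as to
minimize the weight of the vertices $v'$ in earlier classes with $c_1(v')=c_1(v)$. This weight is at most a
$(1/q)$-fraction of the weight of all earlier classes. Then go through the classes in decreasing order, and choose
$c_2(v)\in[q]$ in the same way with respect to the later classes. Let $c=(c_1,c_2)$. The vertices outside the class of
$v$ that receive the color $c(v)$ have total weight at most $W(v)/q$. Adding the class of $v$ gives at most
$2W(v)/q$. The number of rounds is $2p^2+1=O(n^2)$.
\end{proof}

\section{Missing proof of Section~\ref{sec:anchors}}\label{app:cluster}

\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
Call two vertices \emph{close} if their distance is at most $2L$. Initially every vertex is \emph{alive} and is its own
center. A \emph{cluster} is a nonempty set consisting of all living vertices with a given center. The center itself
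need not belong to the cluster. The procedure has $n$ phases, each of $s=n(n+m)/\eta+1=O(n^2)$ steps.

During phase $i$, a living vertex is \emph{blue} if the $i$-th bit of the name of its center is $0$, and \emph{red}
otherwise. One step consists of the following.
\begin{enumerate}
\item Every red vertex that is close to a blue vertex proposes to the cluster of such a vertex, choosing the smallest
center if there are several.
\item Let $Q$ be the (possibly empty) set of vertices proposing to a blue cluster $C$. If $\omega(Q)>(\eta/n)\,\omega(C)$, then $C$
\emph{accepts}, and the vertices of $Q$ adopt its center. Otherwise $C$ \emph{rejects}, and the vertices of $Q$ die.
\end{enumerate}
The set $A$ consists of the vertices that are alive after the last phase.

Within a phase, blue vertices neither die nor change their center, and no new blue cluster is created. Every proposing
vertex becomes blue or dies. Hence, once a blue cluster rejects, no red vertex is close to it, and it receives no further
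proposal in that phase. A cluster that accepted in all $s$ steps would have weight at least
$(1+\eta/n)^s\ge2^{s\eta/n}>2^{n+m}\ge\omega(V)$, which is impossible. So at the end of a phase no red vertex is close
to a blue one.

\emph{Part 1.} In a phase, each blue cluster kills vertices at most once, and their weight is at most $\eta/n$ times its
final weight. These clusters are disjoint, so a phase kills weight at most $(\eta/n)\,\omega(V)$. There are $n$ phases.

\emph{Part 2.} We show by induction that after phase $i$, the centers of close living vertices agree in their first $i$
bits. During phase $i$, a vertex only ever adopts the center of a close living vertex. By induction over the steps, the first $i-1$ bits of its
center therefore never change, and agreement on these bits persists. At the end of the phase, close living vertices have the
same color, which is agreement on bit $i$. The case $i=n$ is part~2.

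\emph{Part 3.} A step increases the largest distance from a living vertex to its center by at most $2L$. This distance is
therefore always at most $2Lns=O(Ln^3)$.

Finally, the fate of a proposing vertex depends only on the cluster it proposes to and on the other proposals to that cluster.
By the last bound, these are determined by the records within distance $O(Ln^3)$. Each of the $ns=O(n^3)$ steps is thus one
round of a local procedure.
\end{proof}

\section{Infinite state graphs}\label{app:infinite}

Suppose now that the device starts at time $0$ from an origin $o$ of an infinite graph, so that the names must grow. Call a
trajectory \emph{reachable} if $\dist(o,\gamma(t))\le t$ at all its times $t$.

\begin{theorem}
Let $G$ be an infinite connected graph of polynomial growth and maximum degree at most $\Delta$. Suppose its vertices are binary
strings, and that for some constant $\kappa$ every vertex $v$ has length at most $\kappa\log(\dist(o,v)+2)$. For every $0<\eps<1/2$ there is
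a map $\chi$, defined on the pairs $(v,t)$ with $t\ge1$ and $\dist(o,v)\le t$, such that every fork of reachable trajectories on $[a,b]$
has at most $\eps(b-a)$ agreements. The alphabet has size $\Delta^{O(1/\eps)}$, and $\chi(v,t)$ is computed
deterministically in time $\poly(\log(t+2))$.
\end{theorem}
\begin{proof}
Let $n_j=\lceil\kappa(j+3)\rceil+1$, and let $G_j$ be the subgraph induced by the vertices of length less than $n_j$.
Appending a $1$ and then zeros turns these into distinct $n_j$-bit names, and a query to $G_j$ is answered by at most one query
to $G$. The graph $G_j$ contains $B(o,2^{j+2})$, and its growth is at most that of $G$. Let $\chi_j$ be the code of
Theorem~\ref{thm:main} for $G_j$, with $\eps/2$ in place of $\eps$. By~\eqref{eq:sep}, a separated pair of length $r$ has at most
$\eps r/2+O(j^2)$ agreements under $\chi_j$.

Fix a large constant $j_0$. Put $I_{j_0}=[0,2^{j_0+2}]$, and $I_j=[2^j,2^{j+2}]$ for $j>j_0$. The code $\chi$ has two components.
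Component $j\bmod2$ equals $\chi_j$ at all times of $I_j$ other than its left endpoint, and a component is a fixed symbol at any time
when this rule does not define it. Only indices $j=O(\log(t+2))$ are used at time $t$, which gives the running time.

Consider a fork of reachable trajectories on $[a,b]$. Let $j\ge j_0$ be the largest index for which the left endpoint of $I_j$ is
at most $a$. Then $a<2^{j+1}$. If $b\le2^{j+2}$, we use the distance of $\chi_j$. Otherwise $b-a>b/2$. Cut the interval at the
powers $2^{j+2},2^{j+3},\dots$ that are less than $b$. The first piece lies in $I_j$, and a piece starting at $2^i$ lies in $I_i$. The total
number of agreements is therefore at most $\eps(b-a)/2+O(\log^3b)$. Since $b>2^{j_0+2}$, the last term is at most
$\eps b/4\le\eps(b-a)/2$ when $j_0$ is large enough.
\end{proof}

\section{Lower bound on the number of queries}\label{app:lower}

A \emph{randomized construction} is an algorithm that receives $n$, $v$, $t$ and a random seed, queries $G$, and outputs
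a symbol $\chi(v,t)\in\Sigma$. The same seed, which may be arbitrarily long, is used for all $v$ and $t$. We restrict only the
number of queries.

The idea is that among exponentially many copies of a ball, some pair of copies must produce the same symbols for
$\Omega(n)$ steps. We join each pair at hidden places, and an algorithm that explores only a small part of a ball does not
notice.

\begin{theorem}\label{thm:lower}
Let $\Delta\ge3$, and let $F$ be an infinite connected graph with maximum degree at most $\Delta$ and growth $f$. Fix $0<\delta\le1$ and a finite
alphabet $\Sigma$ with $|\Sigma|\ge2$. There is a constant $c>0$ such that the following holds for all large $n$. For every
randomized construction making at most $Q=f(\lfloor cn\rfloor)/(2n)$ queries per symbol, there is a connected state graph $G$
with $n$-bit names, maximum degree at most $\Delta+1$ and $f_G\le8f$, on which $\chi$ has distance $\delta$ with probability
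at most $2^{-\Omega(n)}$.
\end{theorem}
\begin{proof}
Let $\tau=\lfloor n/(8\log|\Sigma|)\rfloor$ and $\rho=\lfloor cn\rfloor$. Choose $c$ small enough that, for large $n$,
$\rho<\delta\tau$ and $\Delta^{\rho+1}\le2^{n/8}$. Let $H$ be the subgraph of $F$ induced by a ball $B(x,\rho)$ of the largest
possible size $K=f(\rho)$. Then $K\le2^{n/8}$ and $f_H\le f$. Put $M=n|\Sigma|^\tau\le n2^{n/8}$.

\smallskip
\noindent\textbf{The graph.} Take a path on $MK$ vertices and call every $K$-th vertex a \emph{hub}. For each of the $M$ hubs
take two new copies of $H$. In each copy choose a uniformly random vertex, its \emph{gate}, and join the gate to the hub. Give
all vertices independent uniform names in $\{0,1\}^n$. The resulting graph $G$ is connected and has maximum degree at most
$\Delta+1$. It has $N=3MK\le3n2^{n/4}$ vertices, so the names are distinct except with probability at most $N^2/2^n$.

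A ball of radius $r$ in $G$ that misses the path lies in one copy of $H$, and has at most $f(r)$ vertices. Any other such ball
contains at most $2r+1$ consecutive vertices of the path, and hence at most $2r/K+1$ hubs. It meets only the copies attached to
these hubs, and each of them in at most $\min(K,f(r))$ vertices. Since $F$ is infinite and connected, $f(r)\ge r+1$. Therefore
\[
f_G(r)\le2r+1+2\Bigl(\frac{2r}{K}+1\Bigr)\min(K,f(r))\le6r+1+2f(r)\le8f(r).
\]

\smallskip
\noindent\textbf{Isolated runs.} Fix the seed. For each copy of $H$, run the algorithm at its vertex $x$ for the times
$1,\dots,\tau$, answering queries as if this named copy were the entire graph. Let $Z\in\Sigma^\tau$ be the sequence of outputs.
Set $Z=\bot$ instead if two vertices of the copy have the same name, or if one of these runs queries the gate. The runs do not
depend on the choice of the gate, so
\[
\Pr[Z=\bot]\le\frac{K^2}{2^n}+\frac{\tau Q}{K}\le\frac12 .
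\]
The variables $Z$ of the $2M$ copies are independent and identically distributed. If $Z$ and $Z'$ belong to the two copies at one
hub, the Cauchy--Schwarz inequality gives
\[
\Pr[Z=Z'\ne\bot]=\sum_{z\in\Sigma^\tau}\Pr[Z=z]^2\ge\frac{1}{4|\Sigma|^\tau}.
\]
Thus, except with probability at most $e^{-n/4}$, some hub has $Z=Z'\ne\bot$.

\smallskip
\noindent\textbf{The actual runs.} Suppose all names are distinct. An isolated run that does not query the gate is identical to the
corresponding run on $G$, unless it queries the name of a vertex outside its own copy. Its queries are independent of those names.
All isolated runs together make at most $2M\tau Q\le N$ queries, so the probability that any of them is such a name is at most
$N^2/2^n$.

Hence, with probability $1-2^{-\Omega(n)}$, the names are distinct and there is a hub whose two copies of $x$ receive equal symbols
in $G$ at each of the times $1,\dots,\tau$. Consider two trajectories that are at this hub at time $0$ and at its two gates at time $1$.
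Each then walks to the vertex $x$ of its own copy, arriving by time $\rho+1$, and stays there until time $\tau$. They form a fork on
$[0,\tau]$, and their symbols differ at most $\rho<\delta\tau$ times. So $\chi$ does not have distance $\delta$.

This holds for every seed. Averaging over the seed, and then fixing a suitable outcome $G$ with distinct names, proves the theorem.
\end{proof}

The same proof works with the fork starting at any prescribed time, for instance a time by which every vertex is reachable from a
given origin. Taking $F=\mathbb Z^d$ shows that $\Omega(n^{d-1})$ queries are needed for growth $O(r^d)$, so the exponent in the
running time of Theorem~\ref{thm:main} must increase with $d$. Taking $F$ to be the infinite $3$-regular tree shows that
$2^{\Omega(n)}$ queries are needed for trees of maximum degree $4$ with arbitrary names.

\end{document}
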